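\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Lip}{Lip}

\title{A Short Convergence Proof for Linearly Constrained Nonsmooth and Nonconvex Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Discrete models of fracture and of image segmentation call for critical points of nonsmooth and nonconvex energies under linear constraints. Artina, Fornasier, and Solombrino computed such points by nesting an augmented Lagrangian loop inside a proximal loop, and proved that the limit points of any bounded sequence of iterates are critical. We give a short and self-contained proof of their theorem. Each iterate solves the proximal problem exactly on the translate of the constraint space which passes through it. This yields an inequality in which no multiplier appears. One choice of the test vector shows that the steps tend to zero, and a passage to the limit in the same inequality gives criticality. The growth condition on the subdifferential turns out to be unnecessary for the theorem. When it does hold, the same argument provides the a priori estimates for the iterates.
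\end{abstract}

\section{Introduction}

The energies which describe crack growth \cite{FM} or the segmentation of an image \cite{MS} are neither convex nor smooth. After discretization, boundary data and compatibility conditions take the form of a linear system $Av=f$. One is thus led to look for critical points of a functional $\J$ on an affine space, preferably by a method which can be started anywhere.

For convex $\J$ the augmented Lagrangian method, also known as Bregman iteration, serves this purpose \cite{Roc76,OBGXY}. Artina, Fornasier, and Solombrino \cite{AFS} extended it to semi-convex energies. Their outer loop makes $\J$ convex by adding a quadratic term centered at the last iterate, and their inner loop takes augmented Lagrangian steps until the constraint holds up to a summable tolerance. Their main result, \cite[Theorem 2.10]{AFS}, states that if the iterates are bounded, then all their limit points are constrained critical points. It rests on the a priori estimates of \cite[Theorem 2.9]{AFS}, which also give boundedness for coercive energies.

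The proof in \cite{AFS} treats each iterate as an {\it approximation} of the exact solution of a constrained proximal subproblem. It estimates their distance by means of strong convexity and of the monotone approach of the multipliers to an exact multiplier, which is in turn bounded through a growth condition on $\partial\J$. A lemma on perturbed recursions is then applied twice to the auxiliary sequence of exact solutions, and criticality is recovered from the closedness of the subdifferential and the Lagrange multiplier rule. Later analyses of related schemes also work with the exact subproblem, either through its multipliers \cite{LX} or through the exact proximal mapping and the Moreau envelope \cite{KMPT}.

Our goal is to show that this comparison can be dispensed with. The terms added by the augmented Lagrangian depend on $v$ only through $Av$. Hence the iterate $v_\ell$ is an {\it exact} solution of the proximal subproblem on the nearby space $\{v: Av=Av_\ell\}$. The stopping rule says that these parallel spaces travel a finite total distance, and a Lipschitz energy can gain only a finite amount from such a motion. The usual descent argument for the proximal point method therefore goes through. We need no auxiliary sequence of minimizers, no existence or bound for multipliers, and no limits of subgradients. We obtain both theorems of \cite{AFS} in full, and the main one without the growth condition.

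The ingredients are classical. That a minimizer of a Lagrangian solves the constrained problem with a perturbed right-hand side is Everett's theorem \cite{Ev}. The descent argument for proximal steps goes back to Martinet \cite{Mar}, and splitting a step into tangential and normal parts is customary in sequential quadratic programming \cite{NW}. The termination of the inner loop is the standard dual ascent argument, see \cite{Roc76,OBGXY}. Closest in spirit is the work of Artina, Cagnetti, Fornasier, and Solombrino \cite{ACFS} on quasistatic evolutions, where exact proximal steps are taken on affine spaces moved by a prescribed load, and the growth condition controls the power of that load by the energy. Our contribution is to read the {\it inexactness} of the algorithm as such a motion. We have not found this done elsewhere.

Section \ref{sec:main} recalls the algorithm and contains the whole proof. In Section \ref{sec:app} we deduce the convergence result of \cite{AFS} for inverse free-discontinuity problems.

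\section{The Algorithm and its Convergence}\label{sec:main}

\subsection{Preliminaries and assumptions}

Throughout, $\EE$ and $\EE_1$ are finite dimensional Euclidean spaces, $A\colon\EE\to\EE_1$ is linear, and $f\in\EE_1$ is such that
$$
\F:=\{v\in\EE: Av=f\}
$$
is nonempty. Let $P$ be the orthogonal projection onto $(\ker A)^\perp$. Since $AP=A$ and $A$ is injective on $(\ker A)^\perp$, there is $c>0$ with
\begin{equation}\label{proj}
\|Pv\|\le c\,\|Av\|\quad\text{for all } v\in\EE.
\end{equation}
The energy is a function $\J\colon\EE\to[0,+\infty)$; an energy bounded from below is reduced to this case by adding a constant. We use the notions of subgradient and of critical point adopted in \cite{AFS}.

\begin{definition}\label{def}
The Fr\'echet subdifferential $\partial\J(v)$ consists of all $\xi\in\EE$ with
$$
\liminf_{h\to0}\frac{\J(v+h)-\J(v)-\langle\xi,h\rangle}{\|h\|}\ge0 .
$$
A point $v$ is a {\it critical point of $\J$ on $\F$} if $v\in\F$ and
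$$
\liminf_{h\to0,\ h\in\ker A}\frac{\J(v+h)-\J(v)}{\|h\|}\ge0 .
$$
\end{definition}

The two hypotheses of \cite{AFS} are the following.
\begin{itemize}
\item[(A1)] For some $\omega>0$ the function $\J+\omega\|\cdot\|^2$ is convex.
\item[(A2)] For some $K,L\ge0$ one has $\|\xi\|\le K\J(v)+L$ whenever $\xi\in\partial\J(v)$.
\end{itemize}
We always assume (A1), and we fix any $\omega$ for which it holds. Condition (A2) is assumed only where stated. A finite convex function on $\EE$ is Lipschitz on bounded sets and has a subgradient at every point \cite[Theorems 10.4 and 23.4]{Roc70}. By (A1), $\J$ has these two properties as well. For $u\in\EE$ we write
$$
\J_{\omega,u}(v):=\J(v)+\omega\|v-u\|^2 ,
$$
which is a convex function of $v$.

\subsection{The augmented Lagrangian loop}

Fix $\lambda>0$. Given $u\in\EE$ and $p_0\in\EE_1$, the inner loop is, for $k\ge1$,
\begin{equation}\label{inner}
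\begin{cases}
\displaystyle w_k\in\argmin_{w\in\EE}\big(\J_{\omega,u}(w)-\langle p_{k-1},Aw\rangle+\lambda\|Aw-f\|^2\big),\\
p_k=p_{k-1}+2\lambda(f-Aw_k).
\end{cases}
\end{equation}
Minimizers exist because $\J_{\omega,u}$ is continuous and $\J_{\omega,u}(w)\ge\omega\|w-u\|^2$. The next lemma is well known. Its only role is to ensure that the loop stops.

\begin{lemma}\label{stop}
The iterates \eqref{inner} satisfy $Aw_k\to f$.
\end{lemma}

\begin{proof}
Put $G:=\J_{\omega,u}$ and $r_k:=Aw_k-f$. Compare $w_k$ in \eqref{inner} with $w_k+s(w-w_k)$, use the convexity of $G$, divide by $s$, and let $s\to0^+$. As $p_k=p_{k-1}-2\lambda r_k$, the result is $G(w)-G(w_k)\ge\langle p_k,A(w-w_k)\rangle$, that is,
$$
D_k:=G(w_k)-\langle p_k,r_k\rangle\le G(w)-\langle p_k,Aw-f\rangle\quad\text{for all } w\in\EE.
$$
Taking a fixed $w\in\F$ shows that $(D_k)$ is bounded from above. Taking $w=w_{k+1}$ gives $D_k\le D_{k+1}-2\lambda\|r_{k+1}\|^2$. Hence $\sum_k\|r_k\|^2<\infty$.
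\end{proof}

\subsection{The nested algorithm}

The algorithm of \cite{AFS} depends on a parameter $\alpha>1$ and starts from arbitrary $v_0\in\EE$ and $q_0\in\EE_1$. For $\ell\ge1$ one runs \eqref{inner} with $u=v_{\ell-1}$ and $p_0=q_{\ell-1}$, stops at an index $k=L_\ell\ge1$ for which
\begin{equation}\label{rule}
(1+\|q_{\ell-1}\|)\,\|Aw_k-f\|\le\ell^{-\alpha},
\end{equation}
and sets $v_\ell:=w_k$, $q_\ell:=p_k$. Such an index exists by Lemma \ref{stop}.

We shall use only two properties of the sequence $(v_\ell)$. The first is immediate from \eqref{rule}:
\begin{equation}\label{summable}
\sum_{\ell\ge0}\|Av_\ell-f\|<\infty .
\end{equation}
The second is Everett's observation. For $h\in\ker A$, the last two terms of the function minimized in \eqref{inner} take the same value at $v_\ell$ and at $v_\ell+h$. Therefore, for all $\ell\ge1$ and $h\in\ker A$,
\begin{equation}\label{key}
\J(v_\ell)+\omega\|v_\ell-v_{\ell-1}\|^2\le\J(v_\ell+h)+\omega\|v_\ell+h-v_{\ell-1}\|^2 .
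\end{equation}

\subsection{Analysis of convergence}

We first note that (A2) makes $\log(1+\J)$ globally Lipschitz. This Gronwall estimate is needed only when the iterates are not known to be bounded, so it plays no part in the proof of \cite[Theorem 2.10]{AFS}.

\begin{lemma}\label{gronwall}
Assume (A1) and (A2), and let $C:=\max\{K,L\}$. Then
$$
1+\J(v+h)\le e^{C\|h\|}\big(1+\J(v)\big)\quad\text{for all } v,h\in\EE.
$$
\end{lemma}

\begin{proof}
The function $\varphi(s):=\J(v+sh)$ is Lipschitz on $[0,1]$. At a point $s$ where it is differentiable, pick $\xi\in\partial\J(v+sh)$. Definition \ref{def}, tested along the directions $\pm h$, gives $\varphi'(s)=\langle\xi,h\rangle$. By (A2) the derivative of $\log(1+\varphi)$ is thus at most $C\|h\|$ almost everywhere, and we integrate over $[0,1]$.
\end{proof}

The following statement contains \cite[Theorem 2.9]{AFS}.

\begin{theorem}\label{estimates}
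Assume (A1), and suppose that $(v_\ell)$ is bounded or that (A2) holds. Then
\begin{itemize}
\item[(a)] $Av_\ell\to f$;
\item[(b)] $\sum_\ell\|v_\ell-v_{\ell-1}\|^2<\infty$, and in particular $v_\ell-v_{\ell-1}\to0$;
\item[(c)] the sequence $(\J(v_\ell))$ converges.
\end{itemize}
Moreover, if (A2) holds and $\J$ is coercive on $\F$, then $(v_\ell)$ is bounded.
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{summable}. Split each step orthogonally as
$$
v_\ell-v_{\ell-1}=t_\ell+n_\ell,\qquad t_\ell\in\ker A,\quad n_\ell=P(v_\ell-v_{\ell-1}).
$$
By \eqref{proj} and \eqref{summable}, $S:=\sum_{\ell\ge1}\|n_\ell\|$ is finite. We take $h=-t_\ell$ in \eqref{key} and cancel $\omega\|n_\ell\|^2$ from both sides, obtaining
\begin{equation}\label{descent}
\J(v_\ell)+\omega\|t_\ell\|^2\le\J(v_{\ell-1}+n_\ell).
\end{equation}

{\it Bounded iterates.} Since $\J$ is Lipschitz on bounded sets, there is $\Lambda\ge0$ with
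\begin{equation}\label{lip}
\J(v_{\ell-1}+n_\ell)\le\J(v_{\ell-1})+\Lambda\|n_\ell\|\quad\text{for all }\ell\ge1 .
\end{equation}
By \eqref{descent} and \eqref{lip}, the nonnegative numbers $a_\ell:=\J(v_\ell)+\Lambda\sum_{j>\ell}\|n_j\|$ satisfy
$$
a_\ell+\omega\|t_\ell\|^2\le a_{\ell-1}.
$$
Hence $(a_\ell)$ converges, which gives (c). Also $\sum_\ell\|t_\ell\|^2\le a_0/\omega$ and $\sum_\ell\|n_\ell\|^2\le S^2$, which gives (b).

{\it The case of (A2).} It suffices to recover \eqref{lip}. By \eqref{descent} and Lemma \ref{gronwall} we have $1+\J(v_\ell)\le e^{C\|n_\ell\|}(1+\J(v_{\ell-1}))$, so that
$$
1+\J(v_\ell)\le M:=e^{CS}\big(1+\J(v_0)\big)\quad\text{for all }\ell\ge0 .
$$
The same lemma and the inequality $e^s-1\le se^s$ now give \eqref{lip} with $\Lambda=CMe^{CS}$. Finally, by \eqref{proj} and \eqref{rule}, the orthogonal projection $\hat v_\ell$ of $v_\ell$ onto $\F$ satisfies $\|\hat v_\ell-v_\ell\|\le c\|Av_\ell-f\|\le c$ for $\ell\ge1$. Thus $1+\J(\hat v_\ell)\le e^{Cc}M$. If $\J$ is coercive on $\F$, then $(\hat v_\ell)$ is bounded, and so is $(v_\ell)$.
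\end{proof}

We come to the main result. The case of bounded iterates is \cite[Theorem 2.10]{AFS}, now without the assumption (A2).

\begin{theorem}\label{main}
Assume (A1), and suppose that $(v_\ell)$ is bounded or that (A2) holds. Then every limit point of $(v_\ell)$ is a critical point of $\J$ on $\F$.
\end{theorem}

\begin{proof}
Let $v_{\ell_j}\to v$. By Theorem \ref{estimates} we have $v\in\F$ and $v_{\ell_j}-v_{\ell_j-1}\to0$. Since $\J$ is continuous, \eqref{key} becomes in the limit
$$
\J(v)\le\J(v+h)+\omega\|h\|^2\quad\text{for all } h\in\ker A .
$$
The last quotient in Definition \ref{def} is therefore at least $-\omega\|h\|$, which tends to $0$ with $h$.
\end{proof}

\begin{remark}
In \cite{AFS} the operator $A$ is surjective and $\J_{\omega,u}$ is strongly convex. We have used neither property. Furthermore, the algorithm entered only through \eqref{summable} and \eqref{key}. Both theorems thus remain true if \eqref{rule} is replaced by $\|Aw_k-f\|\le\varepsilon_\ell$ for any positive summable sequence $(\varepsilon_\ell)$, with no weight depending on the multiplier, and if $p_0$ and $\lambda>0$ are chosen afresh for each inner loop.
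\end{remark}

\section{An Application to Free-Discontinuity Problems}\label{sec:app}

We close by applying the two theorems to energies of the form
\begin{equation}\label{model}
\J(v)=\|Tv-g\|^2+R(v),
\end{equation}
where $T$ is a linear map from $\EE$ into a Euclidean space, $g$ is a datum, and $R\colon\EE\to[0,+\infty)$ is globally Lipschitz and satisfies (A1).

\begin{corollary}\label{cor}
Let $\J$ be as in \eqref{model}, with $\ker T\cap\ker A=\{0\}$. For any starting point the iterates $(v_\ell)$ are bounded, and each of their limit points is a critical point of $\J$ on $\F$.
\end{corollary}

\begin{proof}
The first term in \eqref{model} is convex, so (A1) holds. If $\xi\in\partial\J(v)$, then $\xi-2T^*(Tv-g)\in\partial R(v)$, whence
$$
\|\xi\|\le2\|T\|\,\|Tv-g\|+\Lip(R)\le\|T\|\big(1+\J(v)\big)+\Lip(R).
$$
This is (A2). As $T$ is injective on $\ker A$, the energy is coercive on $\F$, and Theorems \ref{estimates} and \ref{main} apply.
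\end{proof}

In the regularized Mumford--Shah model of \cite{AFS}, $R(v)$ is a positive multiple of the sum of the values of a potential $W$ at the coordinates of $v$. For $p\ge1$ and $0<\varepsilon<r$, this potential equals $|t|^p$ when $|t|\le r-\varepsilon$ and $r^p$ when $|t|\ge r+\varepsilon$, and the pieces are joined in a $C^1$ fashion by cubic polynomials. It is bounded and Lipschitz. It is also semi-convex, being convex on the central interval and having a Lipschitz derivative outside it. Corollary \ref{cor} therefore contains \cite[Theorem 3.10]{AFS}.

\end{document}
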